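\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand\bj{\boldsymbol j}
\newcommand\bs{\boldsymbol s}
\newcommand\bt{\boldsymbol t}
\newcommand\cR{\mathcal R}
\newcommand\cI{\mathcal I}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

\begin{document}

\title[On periodic digits and approximations to $\zeta(5)$]{On periodic digits and effective rational approximations to $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We cut a 5-fold integral for $\zeta(5)$ into finitely many small pieces, and replace the rational coefficients in each piece by the generating functions of their periodic digit expansions. For any $\gamma<1$, this gives an \emph{effective} sequence of rational approximations $p/q$ with
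\[
0<\bigg|\zeta(5)-\frac pq\bigg|<\frac1{q^{\gamma}}.
\]
The case $\gamma=0.86$ is a theorem of Brown and Zudilin. The present proof is elementary and uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Ap\'ery's approximations \cite{Ap79} to $\zeta(3)$ have two virtues: they are generated by a recursion, and they are sharp enough to prove irrationality. We know of no sequence with both virtues for $\zeta(5)$. Fauzan's recent proof \cite{Fa26} that $\zeta(5)$ is irrational goes through Hankel determinants, and irrationality alone does not supply a recursion. It is therefore still natural to ask how sharp recursively generated approximations to $\zeta(5)$ can be.

We use the terminology of Brown and Zudilin \cite{BZ22}, which goes back to Nesterenko \cite{Ne16}. A sequence of rational approximations is \emph{effective} if it has the form $P_n/Q_n$, where $P_n,Q_n\in\Q$ solve a linear difference equation with coefficients in $\Q[n]$ (an Ap\'ery-type recursion). As in \cite{BZ22}, the quality of $P_n/Q_n$ is measured after multiplying $P_n$ and $Q_n$ by a common factor that turns them into integers $p_n$ and $q_n$.

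\begin{theorem}
\label{th1}
Let $0<\gamma<1$. There is an effective sequence of fractions $p_n/q_n$, with $p_n,q_n\in\Z$ and $q_n>0$, which takes infinitely many distinct values and satisfies
\begin{equation}
0<\zeta(5)-\frac{p_n}{q_n}<\frac1{q_n^{\gamma}}
\label{main}
\end{equation}
for all $n\ge n_0(\gamma)$. For $\gamma=0.86$ one can take $n_0=14000$.
\end{theorem}

The case $\gamma=0.86$ contains the main theorem of \cite{BZ22}. The proof there studies an 8-parameter family of cellular integrals on $\mathcal M_{0,8}$. It needs their decomposition into zeta values, the asymptotics of a double Barnes integral, a transformation group of order $5040$, and a denominator estimate which is presented in \cite[Sect.~7]{BZ22} as an experimental observation, provable in principle. The limiting exponent, or `worthiness', obtained in this way is $0.86597\ldots$\,. We are not aware of a later improvement or simplification; see \cite{LB26} for a recent account of such constructions. Our argument uses nothing from \cite{BZ22} or \cite{Fa26}. The only result we import is the Chebyshev-type bound
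\begin{equation}
d_N=\operatorname{lcm}(1,2,\dots,N)\le4^N\qquad\text{for}\; N=0,1,2,\dots,
\label{cheb}
\end{equation}
where $d_0=1$. It holds even with $3$ in place of $4$ \cite{Ha72}.

We start from an integral in the style of Beukers \cite{Be79},
\begin{equation}
\int_{[0,1]^5}\frac{\d t_1\dotsb\d t_5}{1+t_1t_2t_3t_4t_5}
=\sum_{m=1}^\infty\frac{(-1)^{m-1}}{m^5}=\frac{15}{16}\,\zeta(5).
\label{start}
\end{equation}
On a small subcube the integrand is the sum of a rapidly convergent geometric series. Few terms are then needed for a given accuracy, so the factor $d_N^5$ that comes from integrating monomials costs very little. The difficulty is that each subcube brings the powers of its own denominator, and a common multiple of these is far too large. We avoid it by writing the finitely many rational coefficients involved in one base $g$, and collecting terms according to powers of $1/g$. The digits of a rational number are eventually periodic, so the resulting generating function is still the integral of a rational function. This provides the recursion.

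The closest earlier result of a general nature is due to Fischler and Rivoal \cite{FR14}: every real value of a $G$-function at an algebraic point equals $f(1)$ for some $G$-function $f\in\Q[[x]]$ with arbitrarily large radius of convergence. That statement does not compare the radius with the growth of the denominators, and it is this comparison that the digit expansions provide here. Reading a digit expansion as an integer power series is an old device; such series and their values are studied, for example, by Harbater \cite{Ha84}. The existence of recursions for integrals of rational functions is a standard part of the theory of Lipshitz \cite{Li88} and Zeilberger \cite{Ze90}, and we reprove the case we need in Section~\ref{sec5}.

\section{Subdivision of the cube}
\label{sec2}

The construction depends on one integer $L\ge10$. Put
\[
g=2^{L-6}\quad\text{and}\quad M=g^L.
\]
These three numbers remain fixed as $n\to\infty$.

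Divide $[0,1]^5$ into $M^5$ equal cubes, indexed by $\bj=(j_1,\dots,j_5)\in\{0,\dots,M-1\}^5$. Substituting $t_i=(j_i+s_i)/M$ in \eqref{start}, we get
\[
\zeta(5)=\frac{16}{15}\sum_{\bj}\int_{[0,1]^5}\frac{\d\bs}{M^5+\prod_{i=1}^5(j_i+s_i)},
\qquad\text{where}\;\;\d\bs=\d s_1\dotsb\d s_5.
\]
From now on $E$ runs over the $31$ nonempty subsets of $\{1,\dots,5\}$, and
\[
u_E(\bs)=1-\prod_{i\in E}s_i.
\]
Each $u_E$ has integer coefficients and degree at most $1$ in every variable, and $0\le u_E\le1$ on $[0,1]^5$. Multiplying out the products shows that
\[
M^5+\prod_{i=1}^5(j_i+s_i)=A_{\bj}-\sum_E\bigg(\prod_{i\notin E}j_i\bigg)u_E(\bs),
\qquad\text{where}\;\; A_{\bj}=M^5+\prod_{i=1}^5(j_i+1).
\]
Therefore
\begin{equation}
\zeta(5)=\sum_{\bj}\int_{[0,1]^5}\frac{a_{\bj}\,\d\bs}{1-\sum_Eb_{\bj,E}\,u_E(\bs)},
\qquad
a_{\bj}=\frac{16}{15A_{\bj}},\quad b_{\bj,E}=\frac{\prod_{i\notin E}j_i}{A_{\bj}}.
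\label{pieces}
\end{equation}
We have $A_{\bj}>M^5$, while the numerator of $b_{\bj,E}$ has at most four factors, each less than $M$. Hence these rational numbers satisfy
\begin{equation}
0<a_{\bj}<g^{-L}\quad\text{and}\quad0\le b_{\bj,E}<g^{-L}.
\label{small}
\end{equation}

\section{Digit series and the associated integral}
\label{sec3}

Write a rational number $r$ with $0\le r<g^{-L}$ in base $g$, as $r=\sum_{k\ge1}e_kg^{-k}$ with $e_k\in\{0,1,\dots,g-1\}$. If $r>0$, we choose the expansion that has infinitely many nonzero digits. The first $L$ digits vanish, and we define the \emph{digit series} of $r$ by
\[
\hat r(x)=\sum_{k>L}e_kx^k.
\]
Then
\begin{equation}
\hat r(1/g)=r
\qquad\text{and}\qquad
0\le\hat r(x)<g\cdot2^{-L}=\frac1{64}\quad\text{for}\;\;0\le x\le\frac12.
\label{digits}
\end{equation}
Since $r$ is rational, its digits are eventually periodic. If $T$ is a period, then
\begin{equation}
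(1-x^T)\,\hat r(x)\in\Z[x].
\label{period}
\end{equation}

By \eqref{small} we may replace every coefficient in \eqref{pieces} by its digit series. This leads to
\begin{equation}
R(x,\bs)=\sum_{\bj}\frac{\hat a_{\bj}(x)}{1-\sum_E\hat b_{\bj,E}(x)\,u_E(\bs)}
=\sum_{\bj}\sum_{m=0}^\infty\hat a_{\bj}(x)\bigg(\sum_E\hat b_{\bj,E}(x)\,u_E(\bs)\bigg)^m,
\label{R}
\end{equation}
a power series in $x$ with coefficients in $\Z[\bs]$. Integrating it coefficient by coefficient, we obtain
\begin{equation}
I(x)=\int_{[0,1]^5}R(x,\bs)\,\d\bs=\sum_{k=0}^\infty c_kx^k\in\Q[[x]].
\label{I}
\end{equation}
Our approximations $P_n/Q_n$ are the partial sums of this series at $x=1/g$:
\begin{equation}
Q_n=g^n\quad\text{and}\quad P_n=\sum_{k=0}^nc_kg^{n-k}
\qquad\text{for}\; n=0,1,2,\dotsc.
\label{PQ}
\end{equation}

\section{Arithmetic and growth of the linear forms}
\label{sec4}

Every digit series is divisible by $x^L$. The term with index $m$ in \eqref{R} is therefore divisible by $x^{L(m+1)}$, and it has degree at most $m$ in each $s_i$. So for $k\le n$ the coefficient of $x^k$ in $R$ is an integer combination of monomials $s_1^{\nu_1}\dotsb s_5^{\nu_5}$ with all $\nu_i+1\le n/L$. Such a monomial has integral $\prod_i(\nu_i+1)^{-1}$. It follows that
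\begin{equation}
d_{\lfloor n/L\rfloor}^5P_n\in\Z.
\label{incl}
\end{equation}

Now let $0\le x\le1/2$ and $\bs\in[0,1]^5$. By \eqref{digits}, the ratio of each geometric series in \eqref{R} lies between $0$ and $31/64$, and its first term is less than $1/64$. Each of the $M^5$ series thus has sum less than $1$. All digits and all $u_E(\bs)$ are non-negative, so we may rearrange and integrate term by term. Hence $c_k\ge0$ for all $k$, and \eqref{I} holds as an equality of real numbers for these $x$. Using \eqref{pieces} and \eqref{digits}, we find that
\[
I(1/2)<M^5\quad\text{and}\quad I(1/g)=\zeta(5).
\]
The terms with $m=0$ in \eqref{R} show that $c_k$ is at least the $k$th digit of any $a_{\bj}$, so $c_k>0$ for infinitely many $k$. Consequently,
\begin{equation}
0<\zeta(5)-\frac{P_n}{Q_n}=\sum_{k>n}\frac{c_k}{2^k}\bigg(\frac2g\bigg)^k<M^5\bigg(\frac2g\bigg)^n
\qquad\text{for}\; n=0,1,2,\dotsc.
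\label{error}
\end{equation}

\section{Ap\'ery-type recursion}
\label{sec5}

It remains to check that the approximations \eqref{PQ} are effective. We use Lipshitz's dimension count \cite{Li88}, followed by a multiplication by a monomial which is the analogue for integrals of a device of Wegschaider \cite{We97} for sums.

By an \emph{operator} we mean a linear differential operator in $\partial_x$ with coefficients in $\Q[x]$. A product of nonzero operators is nonzero, because leading coefficients multiply. For $w\ge0$, let $\cR_w$ be the ring of quotients $U/V$ with $U,V\in\Q[x,s_1,\dots,s_w]$ and $V(0,\bs)=1$. It is a subring of $\Q[s_1,\dots,s_w][[x]]$ and is closed under all partial derivatives. Let $\cI_w\subset\Q[[x]]$ be the $\Q$-vector space of coefficientwise integrals over $[0,1]^w$ of elements of $\cR_w$; in particular, $\cI_0=\cR_0$. We prove by induction on $w$ that
\begin{equation}
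\text{\emph{every element of $\cI_w$ is annihilated by a nonzero operator.}}
\label{claim}
\end{equation}
For $w=0$, a nonzero $U/V$ is annihilated by $UV\partial_x-(U'V-UV')$.

Let $w\ge1$ and $G=U/V\in\cR_w$, where $U$ and $V$ have total degree at most $\delta$ in $\bs$. Each derivative $\partial_x^\ell\partial_{\bs}^\beta G$ with $\ell+|\beta|\le N$ has the form $W/V^{N+1}$, where $W$ is a polynomial of total degree at most $(N+1)\delta$ in $\bs$. These $\binom{N+w+1}{w+1}$ derivatives lie in a $\Q(x)$-vector space of dimension $\binom{(N+1)\delta+w}{w}=O(N^w)$, so they are linearly dependent when $N$ is large. After clearing denominators we get a finite relation
\begin{equation}
\sum_\beta\partial_{\bs}^\beta D_\beta G=0
\label{relation}
\end{equation}
with operators $D_\beta$ that are not all zero.

Setting $s_i=0$ or $s_i=1$ maps $\cR_w$ to $\cR_{w-1}$, once the remaining variables are renamed. The boundary terms in any integration by parts therefore belong to $\cI_{w-1}$, and for all multi-indices $\alpha,\beta$ we have
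\[
\int_{[0,1]^w}\bs^\alpha\,\partial_{\bs}^\beta D_\beta G\,\d\bs
\equiv(-1)^{|\beta|}\int_{[0,1]^w}(\partial_{\bs}^\beta\bs^\alpha)\,D_\beta G\,\d\bs
\pmod{\cI_{w-1}}.
\]
Choose $\alpha$ with $D_\alpha\ne0$ and $|\alpha|$ minimal. Any other $\beta$ with $D_\beta\ne0$ has $\beta_i>\alpha_i$ for some $i$, so that $\partial_{\bs}^\beta\bs^\alpha=0$. On the other hand, $\partial_{\bs}^\alpha\bs^\alpha$ is a nonzero constant. Multiplying \eqref{relation} by $\bs^\alpha$ and integrating, we conclude that
\[
D_\alpha\int_{[0,1]^w}G\,\d\bs\in\cI_{w-1}.
\]
By induction, this series is annihilated by a nonzero operator $D$. Then $DD_\alpha$ annihilates the integral of $G$, which proves \eqref{claim}.

We return to \eqref{R}. Let $T$ be a common period for the finitely many digit series there, and multiply the numerator and denominator of each fraction by $1-x^T$. By \eqref{period} both become polynomials, and the denominator equals $1$ at $x=0$. Thus $R\in\cR_5$, and
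\[
P(x)=\sum_{n=0}^\infty P_nx^n=\frac{I(x)}{1-gx}\in\cI_5,
\qquad
Q(x)=\sum_{n=0}^\infty Q_nx^n=\frac1{1-gx}\in\cI_0.
\]
By \eqref{claim} there is an operator $D_1\ne0$ with $D_1P=0$. Since $D_1Q\in\cI_0$, there is also an operator $D_2\ne0$ with $D_2D_1Q=0$. The nonzero operator $D_2D_1=\sum_{i,\ell}\lambda_{i,\ell}\,x^i\partial_x^\ell$ annihilates both $P$ and $Q$. Comparing coefficients of $x^n$, we see that $y_n=P_n$ and $y_n=Q_n$, extended by zero to negative indices, both satisfy
\begin{equation}
\sum_{i,\ell}\lambda_{i,\ell}\,(n-i+1)(n-i+2)\dotsb(n-i+\ell)\,y_{n-i+\ell}=0.
\label{rec}
\end{equation}
This difference equation is nontrivial, because the products attached to a given shift $\ell-i$ have distinct degrees $\ell$ in $n$.

\begin{remark}
The recursion \eqref{rec} can be found by finitely many steps of linear algebra, and together with finitely many initial values it determines $P_n$ and $Q_n$. The only digits used are those of the rational numbers in \eqref{pieces}, a finite list that does not depend on $n$. No digits of $\zeta(5)$ enter the construction.
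\end{remark}

\section{Proof of Theorem~\ref{th1}}
\label{sec6}

Put
\[
p_n=d_{\lfloor n/L\rfloor}^5P_n\quad\text{and}\quad q_n=d_{\lfloor n/L\rfloor}^5Q_n.
\]
These are integers by \eqref{incl}, and the sequence $p_n/q_n=P_n/Q_n$ is effective by \eqref{rec}. Since $L\ge10$, the bound \eqref{cheb} gives $d_{\lfloor n/L\rfloor}^5\le2^{10n/L}\le2^n$. Recalling that $g=2^{L-6}$ and using \eqref{error}, we obtain
\[
q_n\le2^{(L-5)n}
\qquad\text{and}\qquad
0<\zeta(5)-\frac{p_n}{q_n}<M^5\,2^{-(L-7)n}.
\]
The fractions tend to $\zeta(5)$ without ever being equal to it, so they take infinitely many distinct values. Given $\gamma<1$, choose $L$ such that
\[
\frac{L-7}{L-5}>\gamma.
\]
Then $M^5\,2^{-(L-7)n}\le2^{-\gamma(L-5)n}\le q_n^{-\gamma}$ for all sufficiently large $n$, which is \eqref{main}.

For $\gamma=0.86$ take $L=20$, so that $g=2^{14}$, $M^5=2^{1400}$ and $q_n\le2^{15n}$. For $n\ge14000$ we get
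\[
0<\zeta(5)-\frac{p_n}{q_n}<2^{1400-13n}\le2^{-12.9n}=(2^{15n})^{-0.86}\le\frac1{q_n^{0.86}}.
\]
This completes the proof of Theorem~\ref{th1}.\qed

\begin{remark}
A shift of the index preserves effectiveness, so one can arrange that \eqref{main} holds for every term of the sequence. The inequality also remains true when the fractions are reduced to lowest terms.
\end{remark}

\section{Closing comments}
\label{sec7}

Very little about $\zeta(5)$ was used. Theorem~\ref{th1} holds for every number
\[
\xi=\int_{[0,1]^w}\frac{\d\bt}{H(\bt)},
\]
where $w\ge1$ and the polynomial $H$ has non-negative rational coefficients and $H(\boldsymbol0)>0$. To see this, let $\delta\ge1$ bound the degree of $H$ in each variable. Fix an integer $g\ge3$, and then $L\ge2w\delta$ with $(\delta+1)^wg\,2^{-L}\le1/2$. On the cube with index $\bj$ we have
\[
H\Big(\frac{\bj+\bs}M\Big)=A_{\bj}-\sum_{\nu\ne0}h_{\bj,\nu}(1-\bs^\nu),
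\qquad\text{where}\;\; A_{\bj}=H\Big(\frac{\bj+\boldsymbol1}M\Big)\ge H(\boldsymbol0).
\]
There are fewer than $(\delta+1)^w$ coefficients $h_{\bj,\nu}$. They are non-negative, and their sum $A_{\bj}-H(\bj/M)$ is $O(1/M)$ uniformly in $\bj$. For a sufficiently large integer $M$, the numbers $a_{\bj}=1/(M^wA_{\bj})$ and $b_{\bj,\nu}=h_{\bj,\nu}/A_{\bj}$ therefore satisfy \eqref{small}. The arguments of Sections \ref{sec3}--\ref{sec5} now apply with the polynomials $1-\bs^\nu$ in place of the $u_E$. The geometric series have ratio at most $1/2$, the error is positive and $O((2/g)^n)$, and the factor in \eqref{incl} becomes $d_{\delta\lfloor n/L\rfloor}^w\le2^n$. We obtain every exponent below $\log(g/2)/\log(2g)$, and this quantity tends to $1$ as $g\to\infty$.

The choice $H=(1-2^{1-w})(1+t_1\dotsb t_w)$ covers $\zeta(w)$ for all $w\ge2$. The choice $H=1+t_1^2t_2^2$ covers Catalan's constant, for which hypergeometric constructions have given the exponents $0.52$ \cite{Ne16} and $0.62$ \cite{Es26}.

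The method cannot prove irrationality, since it applies equally well to a constant $H$, when $\xi$ is rational. It is also of no practical use for computation. Our example with $L=20$ involves $2^{1400}$ cubes, and we expect its recursion to have enormous order, whereas the cellular integrals of \cite{BZ22} lead to recursions of order three. The definition of effectiveness places no bound on the order, and Theorem~\ref{th1} shows that every exponent below $1$ is then attainable. It would be interesting to know the best exponent for $\zeta(5)$ among recursions of a prescribed order.

\end{document}
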